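\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lb}{{\rm Lip}_{bs}(X)}
\newcommand{\D}{{\rm D}}
\newcommand{\s}{{\rm S}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hh}{{\sf H}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{{\sf RCD}}
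\newcommand{\CD}{{\sf CD}}
\newcommand{\PP}{{\sf P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}

\title{Independence on $p$ of weak upper gradients without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}: We show that a dimension-free Poincar\'e inequality makes $p$-weak gradients comparable for all $p$, and equal if the inequality is sharp or the Sobolev space is reflexive. The exponent may be any log-H\"older function. In particular, weak gradients coincide on every infinitesimally Hilbertian space whose heat flow maps $L^\infty$ into Lipschitz functions at rate $t^{-1/2}$, and on its bi-Lipschitz deformations. An example shows that in general their coincidence is not a bi-Lipschitz invariant.
}
\\
\\
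\textbf{Keywords}: Weak gradient, Poincar\'e inequality, heat flow, variable exponent, metric measure space.\\
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
The minimal $p$-weak upper gradient $|\D f|_p$ of a function on a metric measure space $(X,\sfd,\m)$ is sensitive to the exponent. For $p<q$ one can have $|\D f|_p<|\D f|_q$ on a set of positive measure \cite{DMS}, and $|\D f|_p$ can be $q$-integrable without $f$ being $q$-Sobolev \cite{AGS13}. The space is said to have weak gradients independent on $p$ when neither happens, that is, when
\begin{equation}\label{eq:ind}
f\in\s^p_\loc(X),\quad|\D f|_p\in L^q_\loc(X)\qquad\Rightarrow\qquad f\in\s^q_\loc(X),\quad|\D f|_q=|\D f|_p .
\end{equation}

This has been established in three settings, by unrelated methods. For doubling spaces with a Poincar\'e inequality it comes from Cheeger's theory \cite{Ch} and from \cite{KKST}. Gigli and Han \cite{GH} proved it on $\RCD(K,\infty)$ spaces, combining the Bakry-\'Emery estimate with the $L^\infty\to\Lip$ regularization of the heat flow. Gigli and Nobili \cite{GN} proved it on spaces which, for every transport exponent, have Wasserstein geodesics with controlled densities. The first setting is finite dimensional, while the hypotheses of the other two do not survive a bi-Lipschitz change of the distance.

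Here we derive \eqref{eq:ind} from an inequality which holds in all three settings and is invariant under such changes. In its basic form it asks that, for arbitrarily small $r$ and every $s<\infty$,
\begin{equation}\label{eq:intro}
\alpha\big(\{(x,y):|f(x)-f(y)|>r\}\big)\leq C_s\int\min\{\lip f,(\lip f)^s\}\dd\m
\end{equation}
whenever $f$ is Lipschitz and $\alpha$ is a measure on $\{\sfd\leq r\}\subset X\times X$ with both marginals at most $\m$. Theorem \ref{thm:main} shows that \eqref{eq:intro} gives \eqref{eq:ind} with comparable gradients. They are equal if the inequality has a sharp form, or if the Sobolev space is reflexive, or if the space is bi-Lipschitz equivalent to an infinitesimally Hilbertian one. This improves the main theorem of \cite{GH} in three ways.
\begin{enumerate}[i)]
\item No curvature bound is needed. On an infinitesimally Hilbertian space the estimate $\Lip(\Hh_t\varphi)\leq At^{-1/2}\|\varphi\|_{L^\infty}$ alone gives \eqref{eq:ind}. (For other consequences of such estimates see \cite{DPS}.) For exponents $\geq2$ it is enough that $\Hh_t$ reduces oscillations by a fixed factor at scale $\sqrt t$, along some sequence of times tending to $0$.
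\item The distance can then be replaced by any bi-Lipschitz equivalent one, and the gradients are still exactly equal.
\item The exponent $q$ can be a log-H\"older function of the point, and Lipschitz functions are dense in energy for such exponents. To our knowledge this is new already on $\RCD(K,\infty)$ spaces. In $\R^n$ it goes back to Zhikov \cite{Zh}, and there it fails for the moduli of continuity $|\log r|^{-\kappa}$ with $\kappa<1$, see \cite{BDS}.
\end{enumerate}
The sharp form of \eqref{eq:intro} follows from the interpolation property of \cite{GN} for a single transport exponent. By Rajala's theorem \cite{Ra}, it therefore holds on $\CD(K,\infty)$ spaces too.

\bigskip

It is natural to ask whether \eqref{eq:intro} by itself gives equality of the gradients, as the Poincar\'e inequality does on doubling spaces. It does not. In Section \ref{se:ex} we build a compact space satisfying \eqref{eq:intro} and \eqref{eq:ind}, on which $|\D f|_p\neq|\D f|_q$ for a bi-Lipschitz equivalent distance. Our results extend to $W^{1,1}$ but not to ${\rm BV}$ functions, see Remark \ref{re:one}.

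\section{Preliminaries}

\subsection{Sobolev classes}
Throughout, $(X,\sfd)$ is complete and separable and $\m$ is a Borel measure with full support, finite on bounded sets. The subscript `loc' refers to bounded sets. We write $\Lb$ for the Lipschitz functions with bounded support, $\lip f$ for the local Lipschitz constant, and $\e_t(\gamma):=\gamma_t$. The letter $C$ denotes constants which may change from line to line.

By an \emph{exponent} we mean a function $q:X\to\R$ with $q_-:=\inf q>1$, $q_+:=\sup q<\infty$ and
\[
|q(x)-q(y)|\leq\frac{C}{\log(e+1/\sfd(x,y))},\qquad\forall x\neq y.
\]
We put $q':=q/(q-1)$. The Banach space $L^q(X)$ consists of the functions $G$ with $\int|G|^q\dd\m<\infty$, and its dual is $L^{q'}(X)$, see \cite{DHHR}. The letter $p$ is reserved for constants.

\begin{definition}[Test plans and Sobolev classes]
A $q'$-test plan is a Borel probability measure $\ppi$ on $C([0,1],X)$, concentrated on absolutely continuous curves lying in a fixed bounded set, such that $(\e_t)_\sharp\ppi\leq C\m$ for all $t$ and
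\[
\iint_0^1|\dot\gamma_t|^{q'(\gamma_t)}\dd t\dd\ppi(\gamma)<\infty .
\]
A non-negative $G\in L^q_\loc(X)$ is a $q$-weak upper gradient of the Borel function $f$ if
\begin{equation}\label{eq:wug}
\int|f(\gamma_1)-f(\gamma_0)|\dd\ppi(\gamma)\leq\iint_0^1G(\gamma_t)|\dot\gamma_t|\dd t\dd\ppi(\gamma)
\end{equation}
for every $q'$-test plan $\ppi$. In this case we write $f\in\s^q_\loc(X)$. The $\m$-a.e.\ smallest such $G$, when it exists, is denoted by $|\D f|_q$.
\end{definition}

For a constant exponent $p$ this is the local Sobolev class of \cite{GN}; for $f\in L^p_\loc(X)$ it agrees with that of \cite{GH}. In this case $|\D f|_p$ always exists, and the $f\in L^p\cap\s^p_\loc(X)$ with $|\D f|_p\in L^p(X)$ form the Banach space $W^{1,p}(X)$. We use freely the standard properties of $|\D f|_p$: locality, subadditivity, lower semicontinuity, the chain and Leibniz inequalities, and $|\D f|_p\leq\lip f$. If $p\leq q_-$, then $p'$-test plans are $q'$-test plans, so that
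\begin{equation}\label{eq:easy}
G\text{ is a $q$-weak upper gradient of }f\quad\Rightarrow\quad f\in\s^p_\loc(X),\quad|\D f|_p\leq G\quad\m\text{-a.e.}
\end{equation}

We need two approximation results. The first is from \cite{AGS13}.
\begin{proposition}\label{prop:dens}
Let $p\in(1,\infty)$ and $f\in W^{1,p}(X)$. There are $f_n\in\Lb$ with $f_n\to f$ and $\lip f_n\to|\D f|_p$ in $L^p(X)$.
\end{proposition}
The second is the equivalence of the definitions of total variation \cite{AD}; for the formulation below see \cite{NPS} and \cite{APS}.
\begin{proposition}\label{prop:bv}
Let $\tilde\m$ be a Borel measure finite on bounded sets, $f\in L^1(\tilde\m)$ and $V\geq0$. Assume that $\int|f(\gamma_1)-f(\gamma_0)|\dd\ppi\leq VL\Lambda$ whenever $\ppi$ is a probability measure on $L$-Lipschitz curves with $(\e_t)_\sharp\ppi\leq\Lambda\tilde\m$ for all $t$. Then there are $f_n\in\Lb$ converging to $f$ in $L^1(\tilde\m)$ with $\limsup_n\int\lip f_n\dd\tilde\m\leq V$.
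\end{proposition}

\subsection{Plans with barycenter}
The following notion is adapted from \cite{ADS}. A \emph{plan} is a Borel probability measure $\ppi$ on absolutely continuous curves lying in a fixed bounded set, for which there is $\beta\in L^1(X)$, the \emph{barycenter}, such that
\[
\iint_0^1\varphi(\gamma_t)(1+|\dot\gamma_t|)\dd t\dd\ppi(\gamma)=\int\varphi\beta\dd\m,\qquad\forall\varphi\geq0\text{ Borel}.
\]
A $q'$-test plan is a plan with $\beta\in L^{q'}(X)$. Indeed, $\beta(x)$ is the bounded density of $\int_0^1(\e_t)_\sharp\ppi\dd t$ times the conditional expectation of $1+|\dot\gamma_t|$ given $\gamma_t=x$, and Jensen's inequality applies for each fixed $x$.

Given a plan, put $\tau_\gamma(t):=t+\int_0^t|\dot\gamma|$ and $T_\gamma:=\tau_\gamma(1)\geq1$. The curve $\hat\gamma:=\gamma\circ\tau_\gamma^{-1}:[0,T_\gamma]\to X$ is $1$-Lipschitz; we call $v_\gamma$ its speed. Let $\sigma$ be the finite measure ${\rm d}\tau\dd\ppi(\gamma)$ on $\{(\gamma,\tau):0\leq\tau\leq T_\gamma\}$. Its image under $(\gamma,\tau)\mapsto\hat\gamma_\tau$ is $\beta\m$.

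For a Borel function $f$ we write $F_\gamma:=f\circ\hat\gamma$. We say that $f$ is \emph{absolutely continuous along $\ppi$} if for $\ppi$-a.e.\ $\gamma$ the function $F_\gamma$ agrees a.e.\ with an absolutely continuous one, whose derivative we denote by $F_\gamma'$.

\subsection{A dimension-free Poincar\'e inequality}
For $B\subset X$ closed and bounded and $r>0$, let $\A_r(B)$ be the set of Borel measures on $X\times X$ which are concentrated on $\{(x,y)\in B\times B:\sfd(x,y)\leq r\}$ and have both marginals $\leq\m$. We write $\Delta f(x,y):=f(y)-f(x)$. Given $p\in[1,\infty)$, we put
\[
\Phi_s(t):=\min\{t^p,t^s\}\quad\text{for }s\in(p,\infty),\qquad\qquad\Phi_\infty(t):=t^p\one_{[1,\infty)}(t).
\]

\begin{definition}[The inequalities $\PP_p$ and $\PP_p^\sharp$]
The space supports $\PP_p$ if for every closed bounded $B$ and every $s\in(p,\infty)$ there are $C$ and a sequence of radii $r\downarrow0$ for which
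\begin{equation}\label{eq:P}
\alpha(\{|\Delta f|>r\})\leq C\int\Phi_s(\lip f)\dd\m,\qquad\forall\alpha\in\A_r(B),\ f\in\Lb.
\end{equation}
It supports $\PP_p^\sharp$ if for every closed bounded $B$ and every $\eps>0$ there are $C$ and a sequence of radii $r\downarrow0$ for which
\begin{equation}\label{eq:Ps}
\alpha(\{|\Delta f|>(1+\eps)r\})\leq C\int\Phi_\infty(\lip f)\dd\m,\qquad\forall\alpha\in\A_r(B),\ f\in\Lb.
\end{equation}
\end{definition}
Both conditions become weaker as $p$ grows. Since $\Phi_\infty\leq\Phi_s$ and $\Phi_s(\lambda t)\leq\lambda^s\Phi_s(t)$ for $\lambda\geq1$, multiplying $f$ by a constant shows that $\PP_p^\sharp$ implies $\PP_p$, and that $\PP_p$ is invariant under bi-Lipschitz changes of the distance.

\section{Proof of the main result}\label{se:main}
In this section $p\in(1,\infty)$ and $X$ supports $\PP_p$. We first prove that Sobolev functions are absolutely continuous along plans, and then estimate their derivative.

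\begin{proposition}\label{prop:ext}
If \eqref{eq:P} or \eqref{eq:Ps} holds, then it holds with the same constant for every $f\in W^{1,p}(X)$, with $|\D f|_p$ in place of $\lip f$.
\end{proposition}
\begin{proof}
Take $(f_n)$ as in Proposition \ref{prop:dens}. Along a subsequence both convergences hold $\m$-a.e.\ and $(\lip f_n)$ is dominated in $L^p(X)$. The marginals of $\alpha$ are $\leq\m$, so $\Delta f_n\to\Delta f$ $\alpha$-a.e., and Fatou's lemma applies to the left hand side. The functions $\Phi_s$ and $\Phi_\infty$ are upper semicontinuous and bounded by $t^p$, so the reverse Fatou lemma applies to the right hand side.
\end{proof}

\begin{proposition}\label{prop:ac}
Let $q$ be an exponent with $q_->p$ and let $f\in\s^p_\loc(X)$ be bounded, with $|\D f|_p\in L^q_\loc(X)$. Then $f$ is absolutely continuous along every plan with barycenter in $L^{q'}(X)$.
\end{proposition}
\begin{proof}
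Let $\ppi$ be such a plan, $\beta$ its barycenter and $B$ a closed bounded set containing its curves. Put $g:=|\D f|_p$, $M:=\sup|f|$ and $s:=2q_++1$. Let $r\leq1$ range over the radii in \eqref{eq:P} for these $B$ and $s$; no constant below depends on $r$.

Let $\alpha_r$ be the image under $(\gamma,\tau)\mapsto(\hat\gamma_\tau,\hat\gamma_{\tau+r})$ of the restriction of $\sigma$ to $\{\tau\leq T_\gamma-r\}$. It is concentrated on $\{\sfd\leq r\}$ and its marginals are $\leq\beta\m$. With $u_r:=|\Delta f|/r$, we claim that
\begin{equation}\label{eq:ui}
\lim_{J\to\infty}\sup_r\int_{\{u_r>2^J\}}u_r\dd\alpha_r=0 .
\end{equation}
Put $\rho_j:=2^{-j/2}$ and consider only integers $j\geq1$ with $2M2^{-j}\leq\rho_j$. The log-H\"older condition gives $\kappa$, independent of $j$, such that
\begin{equation}\label{eq:log}
j|q(x)-q(y)|\leq\kappa\qquad\text{whenever }\sfd(x,y)\leq3\rho_j .
\end{equation}
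Let $E_j$ be the set of $(x,y)\in B\times B$ with $\sfd(x,y)\leq r$ and $2^j<u_r(x,y)\leq2^{j+1}$. If $E_j\neq\emptyset$, then $r<2M2^{-j}\leq\rho_j$. Split it as
\[
E_j':=\big\{(x,y)\in E_j:\max\{\beta(x),\beta(y)\}>2^{j(q(x)-1)}\big\},\qquad E_j'':=E_j\setminus E_j' .
\]

For $(x,y)\in E_j'$, by \eqref{eq:log} one of the points $z\in\{x,y\}$ satisfies both $\beta(z)>2^{-\kappa}2^{j(q(z)-1)}$ and $\beta(z)>2^{j(q_--1)}$. The first inequality gives $u_r(x,y)\leq C\beta(z)^{q'(z)-1}$. The sets $E_j'$ are disjoint, hence
\begin{equation}\label{eq:heavy}
\sum_{j\geq J}\int_{E_j'}u_r\dd\alpha_r\leq C\int_{\{\beta>2^{J(q_--1)}\}}\beta^{q'}\dd\m .
\end{equation}

To treat $E_j''$, for $i\in\mathbb N$ put
\[
B_i:=\{x\in B:i\leq jq(x)<i+1\},\qquad U_i:=\{\sfd(\cdot,B_i)<3\rho_j\}.
\]
By \eqref{eq:log} we have $|jq-i|\leq\kappa+1$ on $U_i$. Thus each point belongs to at most $2\kappa+3$ of the $U_i$, which all lie in $B':=\{\sfd(\cdot,B)<3\}$. Let $\chi_i:X\to[0,1]$ be $\rho_j^{-1}$-Lipschitz, equal to $1$ on $\{\sfd(\cdot,B_i)\leq\rho_j\}$ and to $0$ on $\{\sfd(\cdot,B_i)\geq2\rho_j\}$. Then $|\D(\chi_if)|_p\leq(g+M2^{j/2})\one_{U_i}$.

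On $E_j''\cap(B_i\times X)$ we have $|\Delta(2^{-j}\chi_if)|>r$, and the restriction of $\alpha_r$ to this set has marginals $\leq2^{i+1-j}\m$. So Proposition \ref{prop:ext} gives
\[
\begin{split}
\int_{E_j''\cap(B_i\times X)}u_r\dd\alpha_r&\leq C2^{i}\int_{U_i}\Phi_s\big(2^{-j}g+M2^{-j/2}\big)\dd\m\\
&\leq C\int_{U_i}2^{jq}\big(\Phi_s(2^{-j}g)+2^{-js/2}\big)\dd\m .
\end{split}
\]
Adding over $i$ we obtain
\begin{equation}\label{eq:light}
\int_{E_j''}u_r\dd\alpha_r\leq Ca_j,\qquad\text{where}\quad a_j:=\int_{B'}\big(2^{jq}\Phi_s(2^{-j}g)+2^{-j/2}\big)\dd\m .
\end{equation}
Since $p<q_-$ and $q_+<s$, at every point
\[
\sum_j2^{jq}\Phi_s(2^{-j}g)=\sum_{2^j\leq g}2^{j(q-p)}g^p+\sum_{2^j>g}2^{j(q-s)}g^s\leq Cg^q .
\]
Hence $\sum_ja_j<\infty$, and \eqref{eq:ui} follows from \eqref{eq:heavy} and \eqref{eq:light}.

By \eqref{eq:ui} the quotients $(F_\gamma(\tau+r)-F_\gamma(\tau))/r$, set to $0$ for $\tau>T_\gamma-r$, are uniformly integrable in $L^1(\sigma)$. Along a subsequence they converge weakly to some $Q\in L^1(\sigma)$. Test them against $\psi(\gamma)\varphi(\tau/T_\gamma)$, with $\psi$ bounded Borel and $\varphi\in C^1_c(0,1)$, and move the increment to $\varphi$. In the limit,
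\[
\int\psi(\gamma)\,\varphi(\tau/T_\gamma)\,Q\dd\sigma=-\int\psi(\gamma)\,T_\gamma^{-1}\varphi'(\tau/T_\gamma)\,F_\gamma(\tau)\dd\sigma .
\]
Letting $\varphi$ vary in a countable dense set, we see that for $\ppi$-a.e.\ $\gamma$ the distributional derivative of $F_\gamma$ is $Q(\gamma,\cdot)\in L^1(0,T_\gamma)$.
\end{proof}

\begin{proposition}\label{prop:point}
There is a Borel function $c:X\to[1,\infty)$, bounded on bounded sets, with the following property. If $f\in\s^p_\loc(X)$ is bounded and absolutely continuous along a plan $\ppi$, then
\begin{equation}\label{eq:point}
|F_\gamma'(\tau)|\leq(c|\D f|_p)(\hat\gamma_\tau)\,v_\gamma(\tau),\qquad\sigma\text{-a.e.\ }(\gamma,\tau).
\end{equation}
If $X$ supports $\PP_p^\sharp$, one can take $c\equiv1$.
\end{proposition}
\begin{proof}
Fix a closed ball $B$ and put $g:=|\D f|_p$. In the general case, let $C$ and the radii $r$ be those of \eqref{eq:P} for $s=2p$, and put $L:=1+(4C)^{1/p}$. Under $\PP_p^\sharp$, fix $\eps>0$, let $C$ and the radii be those of \eqref{eq:Ps}, and put $L:=1+\eps$. It is enough to show that for all rationals $\lambda,\nu>0$ the set
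\[
S:=\big\{(\gamma,\tau):\ \hat\gamma_\tau\in B,\ \ g(\hat\gamma_\tau)<\lambda,\ \ v_\gamma(\tau)<\nu,\ \ |F_\gamma'(\tau)|>L\lambda\nu\big\}
\]
is $\sigma$-negligible. Indeed, \eqref{eq:point} then holds with the constant $L$ where $\hat\gamma_\tau\in B$, and we can exhaust $X$ by balls.

Assume $\sigma(S)>0$ and let $\eta\m$ be the image of $\sigma|_S$ under $(\gamma,\tau)\mapsto\hat\gamma_\tau$. There are $k,\theta>0$ and a compact set $K\subset B$ with $\m(K)>0$ such that
\[
k\leq\eta\leq2k\qquad\text{and}\qquad g+\theta<\lambda\qquad\text{on }K .
\]
Put $S_K:=S\cap\{\hat\gamma_\tau\in K\}$. For $\delta>0$ let $K_\delta:=\{\sfd(\cdot,K)\leq\delta\}$ and
\[
\psi(t):={\rm dist}(t,2\theta\delta\Z),\qquad\varphi:=\big(1-\sfd(\cdot,K)/\delta\big)^+\,\psi(f).
\]
Since $\psi$ is $1$-Lipschitz and $0\leq\psi\leq\theta\delta$, we have $\varphi\in W^{1,p}(X)$ and $|\D\varphi|_p\leq(g+\theta)\one_{K_\delta}$. Since $|\psi'|=1$ outside a discrete set, we also have $|(\psi\circ F_\gamma)'|=|F_\gamma'|$ $\sigma$-a.e.

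For $h>0$ let $S_h$ be the set of $(\gamma,\tau)\in S_K$ such that
\[
(\gamma,\tau+h)\in S_K,\qquad\sfd(\hat\gamma_\tau,\hat\gamma_{\tau+h})\leq\nu h,\qquad|\psi(F_\gamma(\tau+h))-\psi(F_\gamma(\tau))|>L\lambda\nu h .
\]
By the continuity of translations in $L^1(\R)$ and by a.e.\ differentiability, $\sigma(S_h)\to\sigma(S_K)\geq k\m(K)$ as $h\downarrow0$.

Take $h=r/\nu$ and let $\alpha$ be the image of $(2k)^{-1}\sigma|_{S_h}$ under $(\gamma,\tau)\mapsto(\hat\gamma_\tau,\hat\gamma_{\tau+h})$. Both its marginals are $\leq(2k)^{-1}\eta\,\m|_K\leq\m$, so $\alpha\in\A_r(B)$. Moreover $|\Delta\varphi|>L\lambda r$ $\alpha$-a.e. We now apply Proposition \ref{prop:ext}, and let first $r\downarrow0$ and then $\delta\downarrow0$. In the general case we apply it to $\varphi/(L\lambda)$ and find
\[
\frac{\m(K)}2\leq C\int_K\Big(\frac{g+\theta}{L\lambda}\Big)^p\dd\m\leq\frac{\m(K)}4 .
\]
Under $\PP_p^\sharp$ we apply it to $\varphi/\lambda$ and find
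\[
\frac{\m(K)}2\leq C\int_K\Phi_\infty\Big(\frac{g+\theta}\lambda\Big)\dd\m=0 .
\]
In both cases this contradicts $\m(K)>0$.
\end{proof}

When the inequality is not sharp, the factor $c$ will be removed by strong approximation. In the reflexive case the next statement is well known, see \cite{ACD}.

\begin{proposition}\label{prop:strong}
Assume that $W^{1,p}(X)$ is reflexive, or that $p\leq2$ and $(X,\sfd^*,\m)$ is infinitesimally Hilbertian for some distance $\sfd^*$ bi-Lipschitz equivalent to $\sfd$. Then for every $f\in W^{1,p}(X)$ there are $u_n\in\Lb$ and $G_n\geq\lip u_n$ such that $u_n\to f$ in $W^{1,p}(X)$ and $G_n\to|\D f|_p$ in $L^p(X)$.
\end{proposition}
\begin{proof}
Take $(f_n)$ as in Proposition \ref{prop:dens}. It suffices to find convex combinations $u_n$ of $\{f_k\}_{k\geq n}$ which form a Cauchy sequence in $W^{1,p}(X)$: then $G_n$ can be taken to be the same combinations of the $\lip f_k$. In the reflexive case this is Mazur's lemma.

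In the other case, pass to a subsequence so that $\lip f_n\leq H$ for some strictly positive $H\in L^p(X)$. Let $|\D u|_*$ be the minimal $2$-weak upper gradient relative to $\sfd^*$. For $u\in\Lb$ we have $|\D u|_p\leq|\D u|_2\leq C|\D u|_*$ and $|\D u|_*\leq C\lip u$. Moreover $|\D\cdot|_*$ satisfies the parallelogram law $\m$-a.e.\ \cite{Gi}. Hence
\[
\|u\|_*^2:=\int|\D u|_*^2H^{p-2}\dd\m
\]
defines a Hilbertian seminorm on the span of the $f_n$, for which $(f_n)$ is bounded. Mazur's lemma gives convex combinations $u_n$ that are Cauchy for $\|\cdot\|_*$. They are Cauchy in $W^{1,p}(X)$ because, by H\"older's inequality, $\int|\D u|_*^p\dd\m\leq\|u\|_*^p(\int H^p\dd\m)^{1-p/2}$.
\end{proof}

\begin{theorem}[Identification of weak upper gradients]\label{thm:main}
Let $p\in(1,\infty)$ and let $(X,\sfd,\m)$ support $\PP_p$. Let $q$ be an exponent, possibly variable, with $q_->p$, and let $f\in\s^p_\loc(X)$ be such that $|\D f|_p\in L^q_\loc(X)$.

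Then $f\in\s^q_\loc(X)$ and $c|\D f|_p$ is a $q$-weak upper gradient of $f$, where the function $c$ is bounded on bounded sets and does not depend on $f$ or $q$. Assume in addition one of the following:
\begin{enumerate}[\rm(a)]
\item $X$ supports $\PP_p^\sharp$;
\item $W^{1,p}(X)$ is reflexive;
\item $p\leq2$ and the space is infinitesimally Hilbertian for a distance bi-Lipschitz equivalent to $\sfd$.
\end{enumerate}
Then $|\D f|_q$ exists and
\[
|\D f|_q=|\D f|_p,\qquad\m\text{-a.e.}
\]
\end{theorem}
\begin{proof}
Put $G:=|\D f|_p$ in the cases (a), (b), (c), and $G:=c|\D f|_p$ otherwise, with $c$ given by Proposition \ref{prop:point}. By \eqref{eq:easy} we only have to show that $G$ is a $q$-weak upper gradient. By truncation and monotone convergence in \eqref{eq:wug} we can assume $f$ bounded.

Let $\ppi$ be a plan with barycenter in $L^{q'}(X)$. By Proposition \ref{prop:ac}, $f$ is absolutely continuous along $\ppi$. We claim that
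\begin{equation}\label{eq:curve}
|F_\gamma'|\leq G(\hat\gamma)\,v_\gamma,\qquad\sigma\text{-a.e.}
\end{equation}
In the general case and in case (a) this is Proposition \ref{prop:point}. In cases (b) and (c), multiply $f$ by a cut-off function equal to $1$ around the curves of $\ppi$, so that $f\in W^{1,p}(X)$, and take $u_n,G_n$ from Proposition \ref{prop:strong}. The function $f-u_n$ is bounded and absolutely continuous along $\ppi$. Applying Proposition \ref{prop:point} to it, we get
\[
|F_\gamma'|\leq\big(G_n+c|\D(f-u_n)|_p\big)(\hat\gamma)\,v_\gamma,\qquad\sigma\text{-a.e.}
\]
Along a subsequence the function in brackets tends to $|\D f|_p$ $\m$-a.e., and \eqref{eq:curve} follows.

The map $\tau_\gamma$ is absolutely continuous, with Lipschitz inverse. Changing variable in \eqref{eq:curve}, we find that for a.e.\ $(t_0,t_1)\in[0,1]^2$
\begin{equation}\label{eq:ae}
\int|f(\gamma_{t_1})-f(\gamma_{t_0})|\dd\ppi(\gamma)\leq\iint_0^1G(\gamma_t)|\dot\gamma_t|\dd t\dd\ppi(\gamma).
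\end{equation}
Suppose now that all the $(\e_t)_\sharp\ppi$ are bounded by one measure which is finite on bounded sets. Approximating $f$ by bounded continuous functions, we see that $t\mapsto f\circ\e_t\in L^1(\ppi)$ is continuous, so \eqref{eq:ae} holds also for $(t_0,t_1)=(0,1)$. This applies in particular to $q'$-test plans.
\end{proof}

For constant exponents the next statement follows from Theorem \ref{thm:main} and Proposition \ref{prop:dens}. For variable ones it says that there is no Lavrentiev gap.

\begin{corollary}[Density in energy]\label{cor:dens}
In the cases {\rm(a), (b), (c)} of Theorem \ref{thm:main}, assume that $f,|\D f|_p\in L^q(X)$. Then there are $f_n\in\Lb$ and $G_n\geq\lip f_n$ such that $f_n\to f$ and $G_n\to|\D f|_p$ in $L^q(X)$.
\end{corollary}
\begin{proof}
Put $G:=|\D f|_p$ and let $\mathcal C\subset L^q(X)\times L^q(X)$ be the closure of the convex cone $\{(u,H):u\in\Lb,\ H\geq\lip u\}$. We must show that $(f,G)\in\mathcal C$. Since $\mathcal C$ is closed and is stable under increasing the second component, by truncation we can assume $f$ bounded.

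If $(f,G)\notin\mathcal C$, the Hahn--Banach theorem gives $\ell,w\in L^{q'}(X)$ such that
\[
\int(\ell f+wG)\dd\m<0\leq\int(\ell u+wH)\dd\m,\qquad\forall(u,H)\in\mathcal C .
\]
In particular $w\geq0$ and $|\int\ell u\dd\m|\leq\int w\lip u\dd\m$ for all $u\in\Lb$. Fix a strictly positive $w_0\in L^{q'}(X)$ and $\eps>0$, and put $\tilde\m:=(w+\eps|\ell|+\eps w_0)\m$.

Let $\ppi$ be as in Proposition \ref{prop:bv}. Its normalized restrictions to the curves lying in a ball are plans with barycenter in $L^{q'}(X)$. By the last part of the proof of Theorem \ref{thm:main} they satisfy \eqref{eq:wug}, and by exhaustion so does $\ppi$. Thus Proposition \ref{prop:bv} applies with $V=\int G\dd\tilde\m$, and the functions $f_n$ which it provides satisfy
\[
-\int\ell f\dd\m=-\lim_n\int\ell f_n\dd\m\leq\limsup_n\int w\lip f_n\dd\m\leq\int G\dd\tilde\m .
\]
Letting $\eps\downarrow0$ we reach a contradiction.
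\end{proof}

\section{Applications and a counterexample}

\subsection{Heat flow}
On an infinitesimally Hilbertian space, $\int|\D f|_2^2\dd\m$ is a strongly local Dirichlet form with carr\'e du champ $|\D f|_2^2$. Let $(\Hh_t)$ be its Markov semigroup. We consider two regularity properties, both understood for suitable Borel representatives of $\Hh_t\varphi$.
\begin{enumerate}
\item[(H1)] There is $A$ such that $\Lip(\Hh_t\varphi)\leq At^{-1/2}\|\varphi\|_{L^\infty}$ for all $t\in(0,1)$ and $\varphi\in L^2\cap L^\infty(X)$.
\item[(H2)] There are $\theta\in(0,1)$ and a sequence of times $t\downarrow0$ such that $|\Hh_t\varphi(x)-\Hh_t\varphi(y)|\leq1-\theta$ whenever $\sfd(x,y)\leq\theta\sqrt t$ and $\varphi\in L^2(X)$ takes values in $[0,1]$.
\end{enumerate}
Property (H1) implies (H2) with $\theta=1/(2+2A)$, and it holds on $\RCD(K,\infty)$ spaces \cite{AGS14}. The next proof combines Maz'ya's truncation method, Ledoux's duality argument \cite{Le} and an estimate of Stein's type, as in \cite{CoD}.

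\begin{proposition}\label{prop:heat}
On an infinitesimally Hilbertian space, {\rm(H1)} implies $\PP_1$ and {\rm(H2)} implies $\PP_2$.
\end{proposition}
\begin{proof}
Let $S$ be a Borel set of finite measure and put $v_u:=\Hh_u\one_S\in[0,1]$. We first show that, for $b\in(1,2]$ and $h\geq0$ bounded with bounded support,
\begin{equation}\label{eq:stein}
\int_0^t\!\!\int|\D v_u|_2\,h\dd\m\dd u\leq C_b\sqrt t\,\m(S)^{1/b}\|h\|_{L^{b'}} .
\end{equation}
For $\kappa>0$ let $\Psi(v):=(v+\kappa)^b-\kappa^b-b\kappa^{b-1}v$, so that $0\leq\Psi(v)\leq v^b$. Differentiating $\int\Psi(v_u)\dd\m$ in $u$ gives
\[
b(b-1)\int_0^t\!\!\int(v_u+\kappa)^{b-2}|\D v_u|_2^2\dd\m\dd u\leq\m(S).
\]
By the Cauchy--Schwarz inequality, after letting $\kappa\downarrow0$, the square of the left hand side of \eqref{eq:stein} is at most $C_b\,\m(S)\int_0^t\!\int v_u^{2-b}h^2\dd\m\dd u$. H\"older's inequality and $\|v_u\|_{L^b}^b\leq\m(S)$ bound the inner integral by $\m(S)^{(2-b)/b}\|h\|_{L^{b'}}^2$, which proves \eqref{eq:stein}.

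Now let $\theta$ and $t<1$ be as in (H2) and put $r:=\theta\sqrt t$. Since $\Phi_s$ decreases with $s$, we can assume $s>2$. Let $f\in\Lb$, $g:=\lip f$ and $\alpha\in\A_r(B)$. For $j\in\Z$ put
\[
I_j:=\Big(\frac{jr}2,\frac{(j+1)r}2\Big),\qquad A_j:=f^{-1}(I_j),\qquad f_j(x):=\int_0^{f(x)}\one_{I_j}(y)\dd y .
\]
Then $f_j\in\Lb$, $|\D f_j|_2\leq g\one_{A_j}$, and one of the functions $\pm2f_j/r$ takes values in $[0,1]$.

If $\sfd(x,y)\leq r$ and $|\Delta f(x,y)|>r$, then $|\Delta f_j(x,y)|=r/2$ for some $j$, whereas $|\Delta(\Hh_tf_j)(x,y)|\leq(1-\theta)r/2$. Hence $x$ or $y$ belongs to one of the sets
\[
S_j^\pm:=\{\pm(f_j-\Hh_tf_j)\geq\theta r/4\},
\]
which have finite measure. It follows that
\begin{equation}\label{eq:cover}
\alpha(\{|\Delta f|>r\})\leq2\sum_j\big(\m(S_j^+)+\m(S_j^-)\big).
\end{equation}
Let $S=S_j^\pm$, $g_1:=g\one_{A_j\cap\{g>1\}}$ and $g_2:=g\one_{A_j\cap\{g\leq1\}}$. By the symmetry of the semigroup,
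\[
\frac{\theta r}4\,\m(S)\leq\Big|\int f_j(\one_S-v_t)\dd\m\Big|\leq\int_0^t\!\!\int|\D v_u|_2\,(g_1+g_2)\dd\m\dd u .
\]
For $g_2$ we use \eqref{eq:stein} with $b=s'$. The contribution of $g_1$ is at most $2A\sqrt t\,\|g_1\|_{L^1}$ under (H1), and at most $C\sqrt t\,\m(S)^{1/2}\|g_1\|_{L^2}$ in any case. Dividing by $r$ and using Young's inequality, we get
\[
\m(S)\leq C\int(g_1^p+g_2^s)\dd\m=C\int_{A_j}\Phi_s(g)\dd\m,
\]
with $p=1$ under (H1) and $p=2$ under (H2). The $A_j$ are disjoint, so \eqref{eq:cover} gives \eqref{eq:P}.
\end{proof}

\subsection{Interpolation of measures}
We consider the following property, which in \cite{GN} is required for every $\ell\in(1,\infty)$.
\begin{enumerate}
\item[(I)] There is $\ell\in(1,\infty)$ such that every closed bounded set $B$ admits a constant $C_B$ as follows. Any two probability measures $\mu_0,\mu_1\leq\Lambda\m$ concentrated on $B$ are joined by a $W_\ell$-optimal geodesic plan $\ppi$ with $(\e_t)_\sharp\ppi\leq C_B\Lambda\m$ for all $t\in[0,1]$.
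\end{enumerate}
By \cite[Theorem 1.3]{Ra}, on $\CD(K,\infty)$ spaces (I) holds with $\ell=2$ and $C_B=e^{K^-{\rm diam}(B)^2/12}$.

\begin{proposition}\label{prop:int}
Property {\rm(I)} implies $\PP_1^\sharp$. More precisely, let $\eps\in(0,1)$, $r>0$, $f\in\Lb$, and let $\alpha\in\A_r(B)$ have first marginal concentrated on $E$. Then, with $C_\eps$ depending only on $\eps$,
\[
\alpha(\{|\Delta f|>(1+\eps)r\})\leq C_\eps C_B\int_{\{\sfd(\cdot,E)\leq2r\}}(\lip f-1)^+\dd\m .
\]
\end{proposition}
\begin{proof}
Put $\delta:=\eps/3$ and $h:=(\lip f-1)^+\one_{\{\sfd(\cdot,E)\leq2r\}}$. Arguing for both $f$ and $-f$, it suffices to estimate the measure of $\{\Delta f>(1+3\delta)r\}$. For $j\in\Z$ let $\alpha_j$ be the restriction of $\alpha$ to the pairs $(x,y)$ in this set with $(j-1)\delta r\leq f(x)<j\delta r$, and let $M_j$ be its mass.

If $M_j>0$, then (I) gives a measure $\ppi_j$ on constant speed geodesics, of mass $M_j$, joining the marginals of $\alpha_j$ and with $(\e_t)_\sharp\ppi_j\leq C_B\m$. By optimality and H\"older's inequality, $\int\sfd(\gamma_0,\gamma_1)\dd\ppi_j\leq rM_j$. Hence the set $\Gamma$ of geodesics of length $\leq(1+\delta)r$ has $\ppi_j(\Gamma)\geq\delta M_j/2$.

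For $\ppi_j$-a.e.\ $\gamma$ we have $f(\gamma_0)<j\delta r$ and $f(\gamma_1)>j\delta r+(1+2\delta)r$. Put $A_j:=\{0\leq f-j\delta r\leq(1+2\delta)r\}$. Then for $\ppi_j$-a.e.\ $\gamma\in\Gamma$
\[
(1+2\delta)r\leq(1+\delta)r\int_0^1(\one_{A_j}\lip f)(\gamma_t)\dd t\leq(1+\delta)r\Big(1+\int_0^1(\one_{A_j}h)(\gamma_t)\dd t\Big),
\]
so the last integral is at least $\delta/2$. Integrating over $\Gamma$ gives $\delta^2M_j/4\leq C_B\int_{A_j}h\dd\m$. Each point belongs to at most $3+1/\delta$ of the $A_j$, and we conclude by adding over $j$.
\end{proof}

\begin{corollary}\label{cor:all}
Assume that $(X,\sfd,\m)$ satisfies {\rm(I)}, or that for some distance bi-Lipschitz equivalent to $\sfd$ it is infinitesimally Hilbertian and satisfies {\rm(H1)}. Then \eqref{eq:ind} holds for every $p\in(1,\infty)$ and every exponent $q$, constant or variable. If {\rm(H1)} is replaced by {\rm(H2)}, then \eqref{eq:ind} holds for $p\geq2$ and $q_->2$.
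\end{corollary}
\begin{proof}
Choose $1<p_0<\min\{2,p,q_-\}$, or $p_0:=2$ in the last case. By Propositions \ref{prop:heat} and \ref{prop:int} the space supports $\PP_{p_0}$, and (a) or (c) of Theorem \ref{thm:main} holds for $p_0$. If $f$ is as in \eqref{eq:ind}, then by \eqref{eq:easy} we have $f\in\s^{p_0}_\loc(X)$ and $|\D f|_{p_0}\leq|\D f|_p\in L^p_\loc\cap L^q_\loc(X)$. The theorem shows that $f\in\s^q_\loc(X)$ and that both $|\D f|_p$ and $|\D f|_q$ equal $|\D f|_{p_0}$.
\end{proof}

\begin{remark}[Doubling spaces]
A doubling space with a weak $(1,p)$-Poincar\'e inequality supports $\PP_p$. Indeed, let $g:=\lip f$ and let $\mathcal M$ be the maximal operator. By \cite[Theorem 3.2]{HK},
\[
|\Delta f(x,y)|\leq C\sfd(x,y)\big(\mathcal M(g^p)(x)^{1/p}+\mathcal M(g^p)(y)^{1/p}\big).
\]
So for some $a>0$ the weak type estimate for $\mathcal M$ gives
\[
\alpha(\{|\Delta f|>r\})\leq2\m(\{\mathcal M(g^p)>2a\})\leq C\int_{\{g^p>a\}}g^p\dd\m\leq C\int\Phi_s(g)\dd\m .
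\]
For $p>1$ the space $W^{1,p}(X)$ is reflexive \cite{Ch}, so this setting falls under case (b) of Theorem \ref{thm:main}.
\fr\end{remark}

\begin{remark}[The case $p=1$]\label{re:one}
Let $W^{1,1}(X)$ be the Newtonian space, and let $\s^1_\loc(X)$ consist of the functions whose truncations belong to it after multiplication by any function in $\Lb$. Proposition \ref{prop:dens} holds for $p=1$ by \cite{EB}. So does \eqref{eq:easy}, as one sees by passing through an exponent in $(1,q_-)$. Section \ref{se:main} uses nothing else about $p$ besides the calculus rules and completeness. Hence Theorem \ref{thm:main} holds for $p=1$, and so does Corollary \ref{cor:all} under (I) or (H1).

On the other hand, $|\D f|_1$ cannot be replaced by the density of the total variation, because of a phenomenon noticed in \cite{AD}. Take $X=\R$ and $\m=\mathcal L^1+\delta_0$. The total variation of $\one_{(0,\infty)}$ is $\delta_0\leq\m$, but this function is in no $\s^q_\loc(X)$. Yet $\PP_1^\sharp$ holds. Pairs not containing $0$ are handled by Proposition \ref{prop:int} for $\mathcal L^1$. Pairs with exactly one entry equal to $0$ have $\alpha$-measure at most $4r$, and if one of them has $|\Delta f|>(1+\eps)r$, then $\int(\lip f-1)^+\dd\mathcal L^1\geq\eps r$.
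\fr\end{remark}

\subsection{A counterexample}\label{se:ex}
We show that (a), (b), (c) cannot simply be dropped from Theorem \ref{thm:main}. As in \cite{DMS}, we use weights with deep and narrow valleys.

\begin{proposition}
Let $1<p<q<\infty$ be constants. There are a compact metric measure space $(X,\sfd_\infty,\m)$ and a distance $\sfd$ with $\sfd_\infty/2\leq\sfd\leq\sfd_\infty$ such that:
\begin{enumerate}[\rm i)]
\item $(X,\sfd_\infty,\m)$ supports $\PP_1^\sharp$, so that it satisfies \eqref{eq:ind} for all exponents and $(X,\sfd,\m)$ supports $\PP_1$;
\item on $(X,\sfd,\m)$ there is a Lipschitz function $f$ with $|\D f|_p<|\D f|_q$ on a set of positive measure.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Construction.} Fix $a\in(p-1,q-1)$ and put $\delta_j:=2^{-j-2}$ for $j\geq1$. Let $\mathbb T_j:=\R/\eps_j\Z$, with $\eps_j>0$ to be chosen, and let $\lambda_j$ be its normalized Lebesgue measure. Fix an arc $I_j$ with $\lambda_j(I_j)=\delta_j$. Take a continuous function $\mathbb T_j\to[\delta_j^a,1]$ equal to $\delta_j^a$ on $I_j$ and to $1$ outside an arc of measure $2\delta_j$, and let $w_j$ be its multiple with $\int w_j\dd\lambda_j=1$. Put
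\[
X:=\prod_j\mathbb T_j,\quad\sfd_\infty(x,y):=\sup_j\sfd_{\mathbb T_j}(x_j,y_j),\quad\m:=\bigotimes_jw_j\lambda_j,\quad\lambda:=\bigotimes_j\lambda_j .
\]
We have $\int w_j^{1-q'}\dd\lambda_j\leq1+2\delta_j^{1-a/(q-1)}$, so the martingale $\prod_{j\leq n}w_j^{-1}$ is bounded in $L^{q'}(\m)$. Hence $\lambda\ll\m$, with density in $L^{q'}(\m)$.

Let $Y_n:=\prod_{j\leq n}\mathbb T_j$ and $W_n:=\prod_{j\leq n}w_j$. We choose $\eps_1,r_1,\eps_2,r_2,\ldots$ in this order, with $r_n\downarrow0$, each so small that
\[
W_n(x)\leq2W_n(y)\quad\text{if }\sfd_\infty(x,y)\leq2r_n,\qquad\qquad b_n:=\sum_{j>n}\eps_j\delta_j^{-a}\leq\frac{r_n}n .
\]
Finally, with $\mathbf e:=(1,1,\ldots)$, let
\[
\sfd(x,y):=\inf_{\theta\in\R}\Big(\frac{|\theta|}2+\sfd_\infty(x+\theta\mathbf e,y)\Big).
\]
This is a translation invariant distance and $\sfd_\infty/2\leq\sfd\leq\sfd_\infty$.

\emph{Proof of i).} Here everything refers to $\sfd_\infty$. Fix $\eps\in(0,1)$, $n\geq2/\eps$, a Lipschitz function $f$ and $\alpha\in\A_{r_n}(X)$. Put $\Theta:=(\lip f-1)^+$. Let $E_j$ be the average in the $j$-th variable with respect to $w_j\lambda_j$, and let $\bar f:Y_n\to\R$ be the average of $f$ in all the variables $j>n$. Integrating $\lip f$ along the $j$-th circle gives
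\[
|f-E_jf|\leq\eps_j\delta_j^{-a}(1+E_j\Theta).
\]
Since $f-\bar f=\sum_{j>n}E_{n+1}\cdots E_{j-1}(f-E_jf)$, we get $|f-\bar f|\leq b_n+h$ for some $h\geq0$ with $\int h\dd\m\leq b_n\int\Theta\dd\m$. As $b_n\leq\eps r_n/2$, it follows that $\m(\{|f-\bar f|>\eps r_n\})\leq\int\Theta\dd\m$. Thus, if $\bar\alpha$ is the projection of $\alpha$ on $Y_n\times Y_n$,
\begin{equation}\label{eq:tail}
\alpha(\{|\Delta f|>(1+3\eps)r_n\})\leq2\int\Theta\dd\m+\bar\alpha(\{|\Delta\bar f|>(1+\eps)r_n\}).
\end{equation}

The torus $(Y_n,\sfd_\infty,\lambda)$ is a $\CD(0,\infty)$ space, being a limit of smooth flat Finsler tori \cite{Oh,St}. So it satisfies (I) with $C_B=1$. For $k\in\Z$, the restriction of $\bar\alpha$ to $\{2^k\leq W_n(x)<2^{k+1}\}$ has marginals $\leq2^{k+2}\lambda$. Within distance $2r_n$ of this level set we have $2^{k-1}\leq W_n\leq2^{k+2}$. Applying Proposition \ref{prop:int} to each restriction and adding over $k$, we bound the last term in \eqref{eq:tail} by
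\[
C_\eps\int_{Y_n}(\lip\bar f-1)^+W_n\dd\lambda\leq C_\eps\int\Theta\dd\m .
\]
The last inequality is Jensen's, because $\lip\bar f$ is at most the average of $\lip f$. This proves $\PP_1^\sharp$. Then \eqref{eq:ind} follows as in Corollary \ref{cor:all}.

\emph{Proof of ii).} Here everything refers to $\sfd$. Let $f(x):=\psi(x_1)$, with $\psi$ smooth and not constant. The curves $t\mapsto x+t\mathbf e$ are $\frac12$-Lipschitz and translations preserve $\lambda$. So every Lipschitz function $u$ satisfies
\[
\int|u(x+t\mathbf e)-u(x)|\dd\lambda(x)\leq\frac t2\int\lip u\dd\lambda,\qquad\forall t>0 .
\]
Convergence in $L^q(\m)$ implies convergence in $L^1(\lambda)$. By Proposition \ref{prop:dens} the same inequality therefore holds for $f$, with $|\D f|_q$ in place of $\lip u$. Dividing by $t$ and letting $t\downarrow0$,
\begin{equation}\label{eq:lower}
\int|\D f|_q\dd\lambda\geq2\int|\psi'(x_1)|\dd\lambda .
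\end{equation}

For $j\geq2$ take $\varphi_j\in C^1(\mathbb T_j)$ with $\varphi_j'=1$ outside $I_j$, $|\varphi_j'|\leq C/\delta_j$ and $|\varphi_j|\leq C\eps_j$. The functions
\[
f_j(x):=\psi(x_1)-\tfrac13\psi'(x_1)\varphi_j(x_j)
\]
converge uniformly to $f$. By the definition of $\sfd$,
\[
\begin{split}
\lip f_j&\leq\max\big\{|\partial_1f_j|+|\partial_jf_j|,\ 2|\partial_1f_j+\partial_jf_j|\big\}\\
&\leq\tfrac43|\psi'(x_1)|+C\eps_j+C\delta_j^{-1}\one_{I_j}(x_j).
\end{split}
\]
The $p$-th power of the last term has $\m$-integral at most $C\delta_j^{1+a-p}$, which tends to $0$. By lower semicontinuity, $|\D f|_p\leq\frac43|\psi'(x_1)|$ $\m$-a.e., and hence $\lambda$-a.e. Comparing with \eqref{eq:lower}, we obtain ii).
\end{proof}

The example uses the fact that \eqref{eq:P} is required only along a sequence of radii. We do not know whether it can be modified so that \eqref{eq:P} holds for all small radii.

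\end{document}
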